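# A SHORT PROOF OF THE CONSISTENCY AND ASYMPTOTIC NORMALITY OF THE QMLE IN CONDITIONALLY HETEROSCEDASTIC TIME SERIES

Claude

*Autonomous unpublished manuscript*

Straumann and Mikosch proved that the Gaussian quasi-maximum-likelihood estimator (QMLE) is strongly consistent and asymptotically normal in volatility models whose recursion contracts on average. We give a short proof of their theorem under somewhat weaker conditions. Apart from elementary facts, it uses only Birkhoff's ergodic theorem and the martingale central limit theorem. The effect of the initial values on the log-likelihood converges uniformly to a continuous function, so the score and Hessian of the computed likelihood never have to be approximated. No theory of perturbed stochastic recurrence equations is needed. We also correct a constant in the asymptotic covariance matrix.

**1. Introduction.** Models of GARCH type are usually fitted by maximizing a Gaussian likelihood in which the unobserved volatility is computed recursively from an arbitrary starting value. We consider the general model

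$$
X_t=\sigma_tZ_t,\qquad \sigma_t^2=g_{\theta_0}(X_{t-1},\dots,X_{t-p},\sigma_{t-1}^2,\dots,\sigma_{t-q}^2),\qquad t\in\mathbb Z, \tag{1.1}
$$

with i.i.d. noise $(Z_t)$ such that $\mathbb EZ_0=0$ and $\mathbb EZ_0^2=1$. For GARCH$(p,q)$, the limit theory of the QMLE was established under weak conditions by Berkes, Horváth and Kokoszka [2] and Francq and Zakoïan [7]. For (1.1) it is due to Straumann and Mikosch [15], Theorems 4.1 and 7.1; see also [14].

The proof in [15] compares the computed squared volatility $\hat h_t(\theta)$ with a stationary version $h_t(\theta)$ obtained from a theorem of Bougerol [5]. It then repeats the comparison for the first and second derivatives. Since the derivatives of $\hat h_t$ obey recursions with nonstationary coefficients, this requires a perturbation theorem for stochastic recurrence equations (SRE's), Theorem 2.10 of [15]. The resulting exponential rates show that the computed log-likelihood $\hat L_n$ and its stationary version $L_n$ have asymptotically equivalent scores, and hence equivalent maximizers. Later work has kept this route; see Wintenberger [18], Blasques et al. [4], Krabbe [10] and Livieri and Palmari [12]. Krabbe [11] extends the perturbation theorem by essentially the original argument.

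Two observations allow us to omit this part of the theory. The first is that

$$
\hat L_n-L_n=\sum_{t=1}^n(\hat\ell_t-\ell_t)
$$

is the partial sum of a uniformly convergent series of continuous functions of $\theta$. In GARCH$(1,1)$, for instance, this comes from the identity $\hat h_t-h_t=\beta_1^t(\hat h_0-h_0)$. Consequently $\hat L_n-L_n$ takes asymptotically the same value at any two consistent estimators. Comparing values of $L_n$ at two such points is enough to find the limit law of the QMLE.

It remains to show that $h_t$ is twice differentiable, and now no rate of convergence is needed. Here we use the second observation. Along any trajectory, stationary or not, the product of the one-step Jacobians is the Jacobian of the composed map. It is therefore bounded by the Lipschitz constant of that map, and dominated convergence does the rest.

The ingredients have precedents. Douc, Moulines and Rydén [6], Section 7, used continuity of a log-likelihood difference to pass from stationary to nonstationary autoregressions with Markov regime. Our first observation is their device, applied to the starting value of the volatility recursion. Comparison with the maximizer of a quadratic is standard in M-estimation ([16], Theorem 5.23). Differentiating the iterates of a contraction is familiar from the fiber contraction theorem [8], and tempered sequences come from random dynamical systems [1]. The consistency argument is that of Wald [17] and Pfanzagl [13], and the nonsingularity of the information matrix is shown as in [15]. Our contribution is to combine these into a complete proof that needs no perturbation theory. No result of [5] or [15] is used.

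Section 2 contains the one estimate on which the proof rests, and Section 3 constructs $h_t$. Consistency is proved in Section 4, differentiability in Section 5 and asymptotic normality in Section 6. The main result is Theorem 6.1. Remarks 5.1 and 6.2 verify that it covers the full hypotheses of [15].

**2. Preliminaries.**

2.1. *Notation and two limit theorems.* We write $|\cdot|$ for the Euclidean norm of a vector and the corresponding operator norm of a matrix, and $\|f\|_K=\sup_{\theta\in K}|f(\theta)|$. Gradients are column vectors.

Let $(\xi_t)_{t\in\mathbb Z}$ be stationary and ergodic. We use two classical results.

- *Ergodic theorem.* If $\mathbb E\xi_0^+<\infty$, then $n^{-1}\sum_{t=1}^n\xi_t$ and $n^{-1}\sum_{t=1}^n\xi_{-t}$ converge a.s. to $\mathbb E\xi_0\in[-\infty,\infty)$.
- *Martingale central limit theorem* ([3], Theorem 18.3, with the Cramér–Wold device). If the $\xi_t$ are square-integrable martingale differences in $\mathbb R^d$, then $n^{-1/2}\sum_{t=1}^n\xi_t\xrightarrow{d}\mathcal N(0,\mathbb E\xi_0\xi_0^T)$.

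2.2. *Tempered sequences.* A sequence $(b_t)_{t\in\mathbb Z}$ in $[0,\infty)$ is *tempered* if $\sup_te^{-\varepsilon|t|}b_t<\infty$ for every $\varepsilon>0$. Sums, products and shifts of tempered sequences are tempered. If the $b_t$ are identically distributed and $\mathbb E\log^+b_0<\infty$, then $\sum_t\mathbb P(\log^+b_t>\varepsilon|t|)<\infty$ for every $\varepsilon>0$. By the Borel–Cantelli lemma, $(b_t)$ is then a.s. tempered.

LEMMA 2.1. *Let $\Lambda_{t,j}\ge0$, $j\le t$, be random variables with $\Lambda_{t,t}=1$ and $\Lambda_{t,j}\le\Lambda_{t,k}\Lambda_{k,j}$ for $j\le k\le t$. Suppose that $(\Lambda_{t+k,t})_{t\in\mathbb Z}$ is stationary and ergodic for each $k$, that $\mathbb E\log^+\Lambda_{1,0}<\infty$, and that $\mathbb E\log\Lambda_{r,0}<0$ for some $r\geq1$. Then, with probability one, the following hold for every tempered sequence $(b_t)$:*

(i) $\sum_{t\ge0}\Lambda_{t,0}\,b_t<\infty$;

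(ii) *the sums $b_t^*=\sum_{j<t}\Lambda_{t,j+1}\,b_j$ are finite and form a tempered sequence.*

PROOF. Choose $M>0$ so large that the integrable variables $\lambda_k=\max(\log\Lambda_{k+r,k},-M)$ have a negative mean, say $-r\gamma$. Define $S_t$, $t\in\mathbb Z$, by $S_0=0$ and $S_{t+1}-S_t=\lambda_t/r$. By the ergodic theorem, $S_t=-\gamma t+o(|t|)$ a.s. as $t\to\pm\infty$. Put $w_t=\sum_{|k-t|\le r}\log^+\Lambda_{k+1,k}$.

Cutting $[j,t]$ at the integers congruent to $i$ modulo $r$ leaves blocks of length $r$ and at most two shorter end pieces. Thus

$$
\log\Lambda_{t,j}\le w_j+w_t+\sum_{j\le k\le t-r,\ k\equiv i}\lambda_k .
$$

Average over the $r$ residues $i$, as in the easy half of Kingman's theorem [9]. Since $\lambda_k\ge-M$, we get $\log\Lambda_{t,j}\le w_j+w_t+M+S_t-S_j$. Hence

$$
\Lambda_{t,j}\le a_ta_je^{-\gamma(t-j)},\qquad\text{where } a_t=\exp(M+w_t+|S_t+\gamma t|)
$$

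is a.s. tempered. This gives (i). For (ii), let $0<\varepsilon<\gamma$. There is a finite $c$ with $a_{j+1}b_j\le ce^{\varepsilon|j|}\le ce^{\varepsilon|t|}e^{\varepsilon(t-j)}$ for all $j<t$. Summing a geometric series gives $b_t^*\le c'a_te^{\varepsilon|t|}$, and $\varepsilon$ is arbitrarily small. □

**3. The model and the functions $h_t$.** Let $K\subset\mathbb R^d$ be compact with $\theta_0\in K$, and let $g_\theta$, $\theta\in K$, be nonnegative measurable functions on $\mathbb R^p\times[0,\infty)^q$. We take $q\ge1$, adding a dummy argument if necessary. Write

$$
\mathbf X_t=(X_t,\dots,X_{t-p+1})^T,\qquad \boldsymbol\sigma_t^2=(\sigma_t^2,\dots,\sigma_{t-q+1}^2)^T,\qquad \mathcal F_t=\sigma(Z_k;k\le t).
$$

For $s\in[0,\infty)^q$ and $j\le t$, define

$$
\psi_t(\theta,s)=(g_\theta(\mathbf X_t,s),s_1,\dots,s_{q-1})^T,\qquad
\psi_{t,j}(\theta,\cdot)=\psi_{t-1}(\theta,\cdot)\circ\cdots\circ\psi_j(\theta,\cdot),
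$$

where $\psi_{t,t}(\theta,\cdot)$ is the identity. Let $\Lambda_{t,j}$ be the supremum over $\theta\in K$ of the Lipschitz constant of $\psi_{t,j}(\theta,\cdot)$. Fix a starting value $\varsigma\in[0,\infty)^q$. We assume:

C.1 $((X_t,\sigma_t))$ is a stationary ergodic solution of (1.1), $\sigma_t\ge0$ is $\mathcal F_{t-1}$-measurable, and $\mathbb E\log^+\sigma_0^2<\infty$.

C.2 The map $(\theta,s)\mapsto g_\theta(x,s)$ is continuous for each $x$. Moreover, for some $r\ge1$,

$$
\mathbb E\log^+\|\psi_0(\cdot,\varsigma)\|_K<\infty,\qquad \mathbb E\log^+\Lambda_{1,0}<\infty,\qquad \mathbb E\log\Lambda_{r,0}<0 .
$$

C.3 There is a constant $\underline g>0$ such that $g_\theta\ge\underline g$ for all $\theta\in K$.

These conditions are taken from [15]. There $\Lambda_{t,j}$ appears as the Lipschitz constant of the induced map on $\mathbb C(K,[0,\infty)^q)$, which is the same number. By C.1 and C.2, Lemma 2.1 applies to $(\Lambda_{t,j})$.

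The recursion started from $\varsigma$ at time $m$ is

$$
\mathbf h_t^m(\theta)=\psi_{t,m}(\theta,\varsigma),\qquad m\le t .
$$

In practice one computes $\mathbf h_t^0$, whose first coordinate we call $\hat h_t$. The next statement is essentially a case of Bougerol's theorem [5], with an additional bound uniform in $m$.

PROPOSITION 3.1. *Under* C.1 *and* C.2, *the following hold a.s. For every $t$, the functions $\mathbf h_t^m$ converge uniformly on $K$, as $m\to-\infty$, to a continuous function $\mathbf h_t=(h_t,\dots,h_{t-q+1})^T$. The sequence $c_t=\sup_{m\le t}\|\mathbf h_t^m-\mathbf h_t\|_K$ is tempered, and*

$$
\mathbf h_{t+1}(\theta)=\psi_t(\theta,\mathbf h_t(\theta)),\qquad \mathbf h_t(\theta_0)=\boldsymbol\sigma_t^2 . \tag{3.1}
$$

PROOF. The sequence $b_j=\|\psi_j(\cdot,\varsigma)-\varsigma\|_K$ is a.s. tempered, and

$$
\|\mathbf h_t^{j}-\mathbf h_t^{j+1}\|_K\le\Lambda_{t,j+1}b_j,\qquad j<t .
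$$

Lemma 2.1(ii) gives uniform convergence and $c_t\le b_t^*$. The recursion in (3.1) follows by continuity, and it shows that the coordinates of $\mathbf h_t$ are lagged values of the first one. Finally, $\boldsymbol\sigma_t^2=\psi_{t,m}(\theta_0,\boldsymbol\sigma_m^2)$, so

$$
|\mathbf h_t^m(\theta_0)-\boldsymbol\sigma_t^2|\le\Lambda_{t,m}|\varsigma-\boldsymbol\sigma_m^2| .
$$

By C.1 and Lemma 2.1(ii), the right-hand side is summable over $m\le t$, and so tends to zero. □

As the limit of the backward iterates, $h_t$ is the function so denoted in [15]. It is a fixed measurable function of $(X_{t-1},X_{t-2},\dots)$, hence $\mathcal F_{t-1}$-measurable. The same will be true of its derivatives. Thus $h_t$, its derivatives and $(X_t,\sigma_t,Z_t)$ are jointly stationary and ergodic; note that $Z_t=X_t/\sigma_t$ by C.3. All suprema over $\theta$ or $s$ involve continuous functions and are therefore measurable.

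**4. Consistency of the QMLE.** Put

$$
\ell_t=-\frac12\Big(\frac{X_t^2}{h_t}+\log h_t\Big),\qquad L_n=\sum_{t=1}^n\ell_t,
$$

and define $\hat\ell_t$ and $\hat L_n$ in the same way from $\hat h_t$. The QMLE $\hat\theta_n$ is any measurable maximizer of $\hat L_n$ on $K$. The following lemma is all that we need to know about $\hat L_n$.

LEMMA 4.1. *Under* C.1–C.3, *the functions $R_n=\hat L_n-L_n$ a.s. converge uniformly on $K$ to a continuous function $R$.*

PROOF. For $t\ge1$ we have $\hat h_t,h_t\ge\underline g$. Since $\mathbf h_t(\theta)=\psi_{t,0}(\theta,\mathbf h_0(\theta))$, we also have $\|\hat h_t-h_t\|_K\le\Lambda_{t,0}c_0$. By the mean value theorem,

$$
\|\hat\ell_t-\ell_t\|_K\le(\underline g^{-2}X_t^2+\underline g^{-1})\,\Lambda_{t,0}\,c_0 .
$$

The sequence $X_t^2=\sigma_t^2Z_t^2$ is a.s. tempered, so these bounds are summable by Lemma 2.1(i). Each $\hat\ell_t-\ell_t$ is continuous. □

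We add the identifiability condition of [15]:

C.4 If $\theta\in K$ and $h_0(\theta)=\sigma_0^2$ a.s., then $\theta=\theta_0$.

THEOREM 4.2. *Under* C.1–C.4, *$\hat\theta_n\to\theta_0$ a.s.*

PROOF. We have $\ell_0\le-\frac12\log\underline g$ on $K$, and $\ell_0(\theta_0)=-\frac12(Z_0^2+\log\sigma_0^2)$ is integrable. Let $\theta\ne\theta_0$ and $W=\sigma_0^2/h_0(\theta)$. Since $Z_0$ is independent of $\mathcal F_{-1}$, and $\mathbb P(W\neq1)>0$ by C.4,

$$
2\,\mathbb E[\ell_0(\theta_0)-\ell_0(\theta)]=\mathbb E[W-1-\log W]\in(0,\infty].
$$

By continuity and monotone convergence, $\theta$ has a neighborhood $V$ in $K$ with $\mathbb E\sup_V\ell_0<\mathbb E\ell_0(\theta_0)$. The ergodic theorem then gives $\sup_VL_n-L_n(\theta_0)\to-\infty$ a.s. For any $\varepsilon>0$, finitely many such neighborhoods cover $\{\theta\in K:|\theta-\theta_0|\ge\varepsilon\}$.

On the other hand, $\hat L_n(\hat\theta_n)\ge\hat L_n(\theta_0)$ implies $L_n(\hat\theta_n)-L_n(\theta_0)\ge-2\|R_n\|_K$, and $\|R_n\|_K$ is a.s. bounded by Lemma 4.1. Hence a.s. $|\hat\theta_n-\theta_0|<\varepsilon$ for all large $n$. □

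**5. The first and second derivatives of $h_t$.** Let $U\subset K$ be the closure of an open set. As usual, derivatives at boundary points are defined by continuous extension. We impose:

D For each $x$, the map $(\theta,s)\mapsto g_\theta(x,s)$ is twice continuously differentiable on $U\times[0,\infty)^q$. Moreover, $\mathbb E\log^+C_0<\infty$, where

$$
C_t=\max_{\partial}\ \sup_{\theta\in U,\ s\in[0,\infty)^q}\frac{|\partial g_\theta(\mathbf X_t,s)|}{1+|s-\mathbf h_t(\theta)|}
$$

and $\partial$ runs through the partial derivatives in $(\theta,s)$ of orders one and two.

REMARK 5.1. Conditions D.1–D.3 of [15] include the differentiability in D with $U=K$. For each such $\partial$, they also require

$$
\mathbb E\log^+\sup_{\theta\in K}|\partial g_\theta(\mathbf X_0,\mathbf h_0(\theta))|<\infty,\qquad
\sup_{\theta\in K}|\partial g_\theta(\mathbf X_0,s)-\partial g_\theta(\mathbf X_0,\tilde s)|\le\bar C|s-\tilde s|^\kappa ,
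$$

with $0<\kappa\le1$ and $\mathbb E\log^+\bar C<\infty$. Since $x^\kappa\le1+x$ for $x\geq0$, they imply D for $U=K$, and hence for every smaller $U$.

PROPOSITION 5.2. *Under* C.1, C.2 *and* D, *the functions $h_t$ are a.s. twice continuously differentiable on $U$.*

PROOF. Fix an outcome for which the conclusions of Lemma 2.1 and Proposition 3.1 hold and $(C_t)$ is tempered. Call an array $(y_t^m)_{m\le t}$ of continuous functions on $U$ *stable* if $y_t^m$ converges uniformly as $m\to-\infty$ for each $t$, and the sequence $\sup_{m\le t}\|y_t^m\|_U$ is tempered. Sums and products of stable arrays are stable.

Every first or second partial derivative of $\psi_t$, evaluated at $(\theta,\mathbf h_t^m(\theta))$, forms a stable array. Indeed, it converges by uniform continuity on compact sets, and it is bounded by $1+C_t(1+c_t)$.

Let $A_t^m(\theta)$ be the Jacobian of $\psi_t(\theta,\cdot)$ at $\mathbf h_t^m(\theta)$. By the chain rule, $A_{t-1}^m\cdots A_j^m$ is the Jacobian of $\psi_{t,j}(\theta,\cdot)$ at $\mathbf h_j^m(\theta)$. Therefore

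$$
\|A_{t-1}^m\cdots A_j^m\|_U\le\Lambda_{t,j}\qquad\text{for all } m\le j\le t . \tag{5.1}
$$

Suppose that $(f_t^m)$ is stable and that

$$
y_m^m=0,\qquad y_{t+1}^m=A_t^my_t^m+f_t^m . \tag{5.2}
$$

Then $y_t^m=\sum_{j=m}^{t-1}A_{t-1}^m\cdots A_{j+1}^mf_j^m$. For fixed $j$ and $t$, the $j$th term converges uniformly as $m\to-\infty$. By (5.1) it is bounded by $\Lambda_{t,j+1}b_j$, where $b_j=\sup_{m\le j}\|f_j^m\|_U$ is tempered. Lemma 2.1(ii) and dominated convergence show that $(y_t^m)$ is stable.

Now differentiate $\mathbf h_{t+1}^m=\psi_t(\theta,\mathbf h_t^m)$, writing $\partial_k=\partial/\partial\theta_k$. The array $\partial_k\mathbf h_t^m$ satisfies (5.2) with $f_t^m=(\partial_k\psi_t)(\theta,\mathbf h_t^m)$, so it is stable. The array $\partial_l\partial_k\mathbf h_t^m$ satisfies (5.2) with

$$
f_t^m=\mathrm d^2\psi_t(\theta,\mathbf h_t^m)\big[(e_k,\partial_k\mathbf h_t^m),(e_l,\partial_l\mathbf h_t^m)\big],
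$$

where $\mathrm d^2\psi_t$ is the second differential in $(\theta,s)$ and $e_k$ is the $k$th unit vector of $\mathbb R^d$. This is a sum of products of stable arrays, so $\partial_l\partial_k\mathbf h_t^m$ is stable too. Thus $\mathbf h_t^m$ converges uniformly together with its first and second derivatives, which proves the claim. □

**6. Asymptotic normality of the QMLE.** The assumptions of this section are:

A.1 Conditions C.1–C.4 hold, and $K$ contains a closed ball $U$, centered at $\theta_0$ and of positive radius, on which D holds.

A.2 $\mathbb EZ_0^4<\infty$ and $\mathbb E\|\ell_0''\|_U<\infty$.

A.3 The components of $\frac{\partial g_\theta}{\partial\theta}(\mathbf X_0,\boldsymbol\sigma_0^2)\big|_{\theta=\theta_0}$ are linearly independent random variables.

By Proposition 5.2, the Hessian $\ell_0''$ in A.2 exists. Put $G_t=h_t'(\theta_0)/\sigma_t^2$.

THEOREM 6.1. *Under* A.1–A.3, *the matrix $J=\mathbb E[G_0G_0^T]$ is finite and positive definite, $\hat\theta_n\to\theta_0$ a.s., and*

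$$
\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}\mathcal N\big(0,(\mathbb EZ_0^4-1)J^{-1}\big).
$$

PROOF. Strong consistency is Theorem 4.2.

(i) *The score and the matrix $J$.* Differentiating $\ell_t$ and using $h_t(\theta_0)=\sigma_t^2$ gives

$$
2\ell_t'(\theta_0)=(Z_t^2-1)G_t,\qquad
2\ell_t''(\theta_0)=(Z_t^2-1)\frac{h_t''(\theta_0)}{\sigma_t^2}-(2Z_t^2-1)G_tG_t^T .
$$

The second expression is integrable by A.2. Integrating out $Z_0$ yields $\mathbb E[2\ell_0''(\theta_0)\mid\mathcal F_{-1}]=-G_0G_0^T$. Hence $J$ is finite and $2\mathbb E\ell_0''(\theta_0)=-J$. The martingale central limit theorem now gives

$$
\Delta_n:=2n^{-1/2}L_n'(\theta_0)\xrightarrow{d}\mathcal N\big(0,(\mathbb EZ_0^4-1)J\big). \tag{6.1}
$$

If $x^TJx=0$, then by stationarity $x^Th_t'(\theta_0)=0$ a.s. for all $t$. Differentiate $h_1(\theta)=g_\theta(\mathbf X_0,\mathbf h_0(\theta))$ at $\theta_0$ in the direction $x$. What remains is $x^T\frac{\partial g_\theta}{\partial\theta}(\mathbf X_0,\boldsymbol\sigma_0^2)|_{\theta=\theta_0}=0$ a.s., so $x=0$ by A.3. Thus the smallest eigenvalue $\mu$ of $J$ is positive.

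(ii) *Quadratic expansion.* For $\delta\geq0$ let $U_\delta=\{\theta\in U:|\theta-\theta_0|\le\delta\}$ and $\eta_n(\delta)=\|2n^{-1}L_n''+J\|_{U_\delta}$. By the triangle inequality and the ergodic theorem,

$$
\limsup_{n\to\infty}\eta_n(\delta)\le2\,\mathbb E\|\ell_0''-\ell_0''(\theta_0)\|_{U_\delta}\qquad\text{a.s.}
$$

The right-hand side tends to zero as $\delta\downarrow0$, by A.2 and dominated convergence. As $\eta_n$ is nondecreasing, $\eta_n(\delta_n)\xrightarrow{\mathbb P}0$ whenever $\delta_n\xrightarrow{\mathbb P}0$.

Put $v_n=J^{-1}\Delta_n$. For $\theta=\theta_0+u/\sqrt n\in U_\delta$, Taylor's formula and completion of the square give

$$
\Big|4\big[L_n(\theta)-L_n(\theta_0)\big]-v_n^TJv_n+(u-v_n)^TJ(u-v_n)\Big|\le\eta_n(\delta)|u|^2 . \tag{6.2}
$$

(iii) *Comparison of two points.* Let

$$
u_n=\sqrt n(\hat\theta_n-\theta_0),\qquad \theta_n^*=\theta_0+v_n/\sqrt n,\qquad \delta_n=\max(|\hat\theta_n-\theta_0|,|\theta_n^*-\theta_0|).
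$$

By consistency and (6.1), $\delta_n\xrightarrow{\mathbb P}0$. We may therefore work on the event that both points lie in $U$, whose probability tends to one. There $\hat L_n(\hat\theta_n)\ge\hat L_n(\theta_n^*)$, so

$$
L_n(\theta_n^*)-L_n(\hat\theta_n)\le R_n(\hat\theta_n)-R_n(\theta_n^*)\le\rho_n:=2\|R_n-R\|_K+2\|R-R(\theta_0)\|_{U_{\delta_n}} .
$$

By Lemma 4.1, $\rho_n\xrightarrow{\mathbb P}0$. Apply (6.2) with $u=u_n$ and with $u=v_n$, and subtract. This gives

$$
\mu|u_n-v_n|^2\le4\rho_n+\eta_n(\delta_n)\big(|u_n|^2+|v_n|^2\big).
$$

Since $|u_n|^2\le2|u_n-v_n|^2+2|v_n|^2$ and $(v_n)$ is tight,

$$
\big(\mu-2\eta_n(\delta_n)\big)|u_n-v_n|^2\le4\rho_n+3\eta_n(\delta_n)|v_n|^2\xrightarrow{\mathbb P}0 .
$$

Hence $u_n=J^{-1}\Delta_n+o_{\mathbb P}(1)$, and the theorem follows from (6.1). □

REMARK 6.2. Theorem 4.2 is Theorem 4.1 of [15]. Theorem 7.1 of [15] assumes conditions N.1–N.4 of that paper, which imply A.1–A.3 as follows.

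- N.1 consists of C.1–C.4 and the requirement that $\theta_0$ be interior to $K$, and N.2 is D.1–D.3. Together they give A.1, by Remark 5.1.
- N.3 contains $\mathbb EZ_0^4<\infty$ and $\mathbb E\|\ell_0''\|_K<\infty$, which give A.2.
- N.4 is A.3.

We have not needed the further assumptions $\mathbb E|G_0|^2<\infty$, $\mathbb E\|\ell_0'\|_K<\infty$ and $\mathbb E\log^+\|\mathbf h_0'\|_K<\infty$ made there. Hölder continuity of the derivatives of $g$ is replaced by the growth bound in D, and differentiability is required only for $\theta$ near $\theta_0$.

REMARK 6.3. Formula (7.6) of [15] prints the covariance matrix as $4^{-1}(\mathbb EZ_0^4-1)J^{-1}$. The factor $4^{-1}$ is a slip. The expected Hessian $-J/2$ and the score variance $(\mathbb EZ_0^4-1)J/4$ arising in that proof combine to give the matrix in Theorem 6.1. As a check, take $g_\theta\equiv\theta$ on $K=[a,b]$ with $0<a<\theta_0<b$. Then $J=\theta_0^{-2}$, and for large $n$ the QMLE equals $n^{-1}\sum_{t=1}^nX_t^2$, whose asymptotic variance is $(\mathbb EZ_0^4-1)\theta_0^2$.
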